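\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\slashed{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The best constant for the zero mode equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For zero modes $\D\varphi=iA\cdot\varphi$ on a closed spin manifold of dimension $n\ge3$, it is known that $\|A\|_n^2\ge\frac n{4(n-1)}Y(M,[g])$. We raise the right-hand side to the square of the B\"ar--Hijazi--Lott invariant. The new bound is optimal in every conformal class exactly when $n=3$ or $5$. In all dimensions we prove that the best constant is at most that of the sphere, which Wang--Zhang conjectured for odd $n$, and that it is attained if it is smaller. We also find the exact integrability of $\varphi$ under which these bounds hold. At the critical exponent $\frac n{n-1}$ they fail.
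\end{abstract}

\maketitle

\section{Introduction}

The zero mode equation
\begin{equation}\label{zm}
\D\varphi=iA\cdot\varphi
\end{equation}
governs the collapse of atoms in magnetic fields \cite{FLL}. Its first solutions are due to Loss--Yau \cite{LY} in $\R^3$ and to Dunne--Min \cite{DM} in higher odd dimensions. We study it on a closed connected manifold $(M^n,g)$, $n\ge3$, with a fixed spin structure. Put $n'=\frac n{n-1}$. A \emph{zero mode} is a distributional solution with a real vector field $A\in L^n$ and $0\not\equiv\varphi\in L^{n'}$. It is \emph{regular} if $\varphi\in L^p$ for some $p>n'$.

Frank--Loss \cite{FL3} on the sphere, and then Reu\ss{} \cite{R} and Wang--Zhang \cite{WZ} in general, showed that regular zero modes satisfy
\begin{equation}\label{old}
\|A\|_n^2\ge\frac n{4(n-1)}Y(M,[g]),
\end{equation}
where $Y$ is the Yamabe constant. For $Y>0$, equality holds exactly when, after a conformal change, $M$ is Sasaki--Einstein, $A$ is a multiple of the Reeb field, and $\varphi$ is a real Killing spinor and a vacuum \cite[Theorem 1.1]{WZ}. Later work has treated the norm of $dA$ \cite{JB1,WZ2}, and products under a monotonicity assumption on $|\varphi|$ \cite{JB2}.

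The best constant that can stand on the right of \eqref{old} is the conformal invariant
\[
Y_v(M,[g])=\inf\{\|A\|_n^2:\ (\varphi,A)\text{ is a regular zero mode}\}
\]
of \cite[Section 6]{WZ}. Wang--Zhang ask whether $Y_v(M,[g])\le Y_v(\Sp^n)$, and conjecture this for odd $n$. They also ask whether $Y_v$ is attained and when it equals the bound \eqref{old}. Reu\ss{} \cite{R} suggests looking for a link with the B\"ar--Hijazi--Lott invariant
\[
\Lambda(M,[g])=\inf_{\tilde g\in[g]}\lambda_1(\tilde g)\operatorname{Vol}(M,\tilde g)^{1/n},
\]
where $\lambda_1$ is the least absolute value of a Dirac eigenvalue. Our main result is the following.

\begin{theorem}\label{main}
On every closed spin manifold of dimension $n\ge3$,
\begin{equation}\label{chain}
\frac n{4(n-1)}Y(M,[g])\le\Lambda(M,[g])^2\le Y_v(M,[g])\le Y_v(\Sp^n).
\end{equation}
Moreover:
\begin{enumerate}
\item If $n=3$ or $5$, then always $Y_v=\Lambda^2$. In every other dimension this identity fails for some manifold.
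\item $Y_v(\Sp^n)$ is attained, and so is $Y_v(M,[g])$ if it is smaller than $Y_v(\Sp^n)$.
\item Let $Y(M,[g])>0$. Then $Y_v=\frac n{4(n-1)}Y$ only if some zero mode attains equality in \eqref{old}. Thus, outside the Sasaki--Einstein cases above, \eqref{old} holds with a strictly larger constant.
\end{enumerate}
\end{theorem}

The first inequality in \eqref{chain} is Hijazi's \cite{Hi}. The second improves \eqref{old}. It has content even when $Y\le0$, since $\Lambda>0$ whenever $\ker\D=0$ \cite{Lo,Am}. The third proves the conjecture of Wang--Zhang, and does so in even dimensions too. The corresponding upper bound for $\Lambda$ is known \cite{Am,AGHM}.

Whether the regularity assumption can be dropped is another open problem stated in \cite{WZ}. A positive result under additional structure on the potential is in \cite{DRW}. We determine the exact threshold.

\begin{theorem}\label{reg}
Let $\theta:[0,\infty)\to[0,\infty)$ be nondecreasing, and consider zero modes with
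\begin{equation}\label{orl}
\int_M|\varphi|^{n'}e^{\theta(\log_+|\varphi|)}<\infty .
\end{equation}
\begin{enumerate}
\item If $\int_1^\infty(\theta(t)/t)^n\,dt=\infty$, they are all regular. Hence $\|A\|_n\ge\Lambda(M,[g])$, and \eqref{old} holds with the same equality cases.
\item If $\int_1^\infty(\theta(t)/t)^n\,dt<\infty$ and $\ker\D=0$, there are such zero modes that are not regular and have $\|A\|_n$ arbitrarily small.
\end{enumerate}
\end{theorem}

The hypothesis of \cite{WZ} is the case $\theta(t)=ct$ with $c>0$. The choice $\theta(t)=t^\beta$ suffices if and only if $\beta\ge1-\frac1n$. Taking $\theta=0$ shows that at $p=n'$ inequality \eqref{old} is false on every spin manifold with $Y>0$. Divergence conditions of this kind are familiar for mappings of finite distortion \cite{KK}.

Let $\omega_n=|\Sp^n|$. For odd $n$, $Y_v(\Sp^n)=\frac{n^2}4\omega_n^{2/n}$ by \cite{FL3}. For even $n$ we do not determine $Y_v(\Sp^n)$, but explicit zero modes locate it within a factor $1+O(1/n)$.

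\begin{theorem}\label{even}
Let $n\ge4$ be even. Put $c_n=1$ if $4\mid n$, and $c_n=\frac{n^2}{n^2-4}$ otherwise. Then
\[
\frac{n^2}4\omega_n^{2/n}<Y_v(\Sp^n)\le c_n\Big(\frac n{n-1}\Big)^{2-\frac2n}\frac{n^2}4\omega_n^{2/n}.
\]
\end{theorem}

The hardest step is the last inequality in \eqref{chain}. Test spinors do not suffice, because \eqref{zm} has to be solved exactly and is overdetermined in $A$. We shrink an optimal potential of the sphere into $M$ and show that its zero mode survives. In odd dimensions this follows from the persistence of a simple real eigenvalue. In even dimensions the obstruction is a complex determinant. We show that small concentrated vector potentials can imitate any Hermitian point interaction that exchanges the chiralities. They make the determinant wind around the origin, which forces a zero.

\medskip
\noindent\emph{Organization of the paper.} Section 2 collects the tools. Section 3 compares $Y_v$ with $\Lambda$. Section 4 treats attainment and even spheres, and Section 5 completes the proof of Theorem \ref{main}. Theorem \ref{reg} is proved in Section 6, and Section 7 lists what remains open. The Appendix contains a standard bootstrap.

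\section{The zero mode equation}

Throughout, $q=2n'$ and $q'=\frac{2n}{n+1}$, so that $\frac1{q'}=\frac1q+\frac1n$. Clifford multiplication is skew-Hermitian, with $v\cdot v=-|v|^2$. The spinor module of $\R^n$ is $\Sigma$.

\subsection{The Green operator}
Let $\Pi$ be the projection onto $\ker\D$ and $G$ the Green operator, so that $\varphi=G\D\varphi+\Pi\varphi$. It is a classical pseudodifferential operator of order $-1$. Hence $G:L^s\to W^{1,s}$ for $1<s<\infty$, and
\[
|Gf|\le I|f|,\qquad If(x)=C\int_Md(x,y)^{1-n}f(y)\,dy .
\]
The operator $I$ is of weak type $(1,n')$. It maps $L^s$ to $L^r$ when $\frac1s=\frac1r+\frac1n$ and $n'<r<\infty$.

Near a point we always use normal coordinates and a radially parallel oriented frame. Then $\D$ differs from the Euclidean Dirac operator by $O(|x|^2)\nabla+O(|x|)$, and
\begin{equation}\label{green}
|G(x,y)-G_0(x-y)|\le C(|x|+|y|)|x-y|^{1-n},\qquad G_0(x)=-\frac{x\,\cdot}{\omega_{n-1}|x|^n}.
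\end{equation}
By Lemma \ref{boot}, regular zero modes lie in $W^{1,2}$ and in every $L^r$, $r<\infty$.

\subsection{Conformal invariance}
For $\tilde g=f^2g$ one has $\D_{\tilde g}(f^{-\frac{n-1}2}\varphi)=f^{-\frac{n+1}2}\D_g\varphi$. So \eqref{zm}, $\|A\|_n$ and $\|\varphi\|_q$ are conformally invariant.

Points are removable: if $\varphi\in L^{n'}$ and $\D\varphi=F\in L^1$ away from a point, the equation holds across it. To see this, use cut-off functions whose gradients have shrinking supports and are bounded in $L^n$. Consequently, regular zero modes on $\Sp^n$ correspond to nonzero solutions in $X=L^q(\R^n,\Sigma)$. These are the nonzero fixed points of
\[
K_A\phi=G_0*(iA\cdot\phi).
\]
On $X$ we have $\|K_A\|\le C\|A\|_n$. The operator $K_A$ is compact, as one sees by approximating $A$ by $C_c^\infty$ fields. For the pairing $(\phi,\psi)=\int\langle\phi,\psi\rangle$, its adjoint on $L^{q'}$ is $\psi\mapsto iA\cdot(G_0*\psi)$. Therefore
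\begin{equation}\label{adj}
\chi\mapsto iA\cdot\chi\quad\text{is an isomorphism from }\ker(1-K_A)\text{ onto }\ker(1-K_A^*).
\end{equation}

\subsection{The vacuum}
Let $m=[n/2]$, and let $J$ be an orthogonal complex structure on $\R^{2m}\subset\R^n$. Up to a scalar there is exactly one nonzero spinor $\psi_0$, the vacuum, with
\[
Jx\cdot\psi_0=ix\cdot\psi_0\qquad(x\in\R^{2m});
\]
see \cite[Appendix A]{FL1} or \cite[Section 4]{WZ}. For $v\in\R^n\setminus\{0\}$, let $\sigma_v$ be the reflection in $v^\perp$. Then $b\cdot v=-v\cdot\sigma_vb$, and substitution gives the next lemma.

\begin{lemma}\label{pure}
Let $b\in\R^n$ satisfy $\sigma_vb\in\R^{2m}$, which is automatic for even $n$. Then $b\cdot v\cdot\psi_0=iA\cdot v\cdot\psi_0$ for the real vector $A=-\sigma_vJ\sigma_vb$.
\end{lemma}

\section{The B\"ar--Hijazi--Lott invariant}

\begin{proposition}\label{low}
We have $\Lambda^2\le Y_v$, with equality if $n=3$ or $5$.
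\end{proposition}

\begin{proof}
Let $(\varphi,A)$ be a regular zero mode. For smooth $f>0$, the spectral theorem in the metric $f^2g$ gives
\[
\int f^{-1}|\D\varphi|^2\ge\lambda_1(f^2g)^2\int f|\varphi|^2\ge\frac{\Lambda^2}{\|f\|_n^2}\int f|\varphi|^2 .
\]
Approximate $|A|+\ep$ in $L^n$ and almost everywhere by smooth functions $\ge\ep$. Then the outer inequality holds for $f=|A|+\ep$. For this $f$ we have $f^{-1}|\D\varphi|^2\le f|\varphi|^2$, so $\||A|+\ep\|_n\ge\Lambda$. Now let $\ep\to0$.

For $n=3,5$, the groups $\mathrm{Spin}(3)=\mathrm{SU}(2)$ and $\mathrm{Spin}(5)=\mathrm{Sp}(2)$ act transitively on unit spinors. So every nonzero spinor $\varphi$ satisfies $i\xi\cdot\varphi=\varphi$ for a unit vector $\xi$, and necessarily $\xi=|\varphi|^{-2}\sum_j\langle ie_j\cdot\varphi,\varphi\rangle e_j$. For $n=3$ this is the device of Loss--Yau \cite{LY}. Given $\tilde g\in[g]$ and an eigenspinor $\D_{\tilde g}\varphi=\lambda\varphi$, put $A=\lambda\xi$ where $\varphi\ne0$, and $A=0$ elsewhere. This is a regular zero mode with $\|A\|_n\le|\lambda|\operatorname{Vol}(M,\tilde g)^{1/n}$. Hence $Y_v\le\Lambda^2$.
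\end{proof}

\begin{proposition}\label{seven}
For each odd $n\ge7$ there are a closed spin $n$-manifold and metrics $g_j$ on it with $\Lambda>0$ and $Y_v/\Lambda^2\to\infty$.
\end{proposition}

\begin{proof}
Let $(N^7,h)$ be closed with holonomy $G_2$ \cite{Jo}. Its harmonic spinors are parallel and form a line. By \cite[Theorem 1.1]{ADH}, metrics with invertible Dirac operator are $C^\infty$-dense on a closed spin $7$-manifold. Choose such metrics $h_j\to h$. Exactly one eigenvalue $\lambda_j\neq0$ of $\D_{h_j}$ tends to $0$, and it is simple. In dimension $7$, Clifford multiplication and $\D$ preserve a real structure. So we may take the eigenspinor $\psi_j$ real, and then $\langle v\cdot\psi_j,\psi_j\rangle=0$ for all $v\in TN$.

Let $M=N\times T^{n-7}$ carry the product $g_j$ of $h_j$ and a fixed flat metric, with the trivial spin structure on the torus. Its spinor bundle is $\Sigma N\otimes\Sigma'$, where $\Sigma'$ is the spinor module of $\R^{n-7}$. Let $\Gamma$ be the chirality operator of $\Sigma'$, with $\Gamma=1$ if $n=7$. Vectors $v\in TN$ act by $v\otimes\Gamma$, and vectors $w\in\R^{n-7}$ act by $1\otimes w$. On $H_j=\psi_j\otimes\Sigma'$ we have $\D=\lambda_j\Gamma$, so $0<\Lambda\le C|\lambda_j|$. Since $iw$ and $\Gamma$ are anticommuting Hermitian operators,
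\begin{equation}\label{nocur}
\re\langle iA\cdot\phi,\Gamma\phi\rangle=0\qquad\text{for all }\phi\in H_j\text{ and all real }A.
\end{equation}

The spaces $H_j$ converge smoothly to the kernel of the limiting Dirac operator. The elliptic estimate and Rellich's theorem therefore give $\|\psi\|_q\le C\|\D\psi\|_{q'}$ for $\psi\perp H_j$, uniformly for large $j$. Write a regular zero mode as $\phi+\psi$, with $\phi\in H_j$ and $\psi\perp H_j$. If $\|A\|_n$ is below a fixed constant, it follows that $\|\psi\|_q\le C\|A\|_n\|\phi\|_2$, and in particular $\phi\ne0$. Pairing \eqref{zm} with $\Gamma\phi$ and using \eqref{nocur}, we get
\[
|\lambda_j|\,\|\phi\|_2^2\le\|A\|_n\|\psi\|_q\|\phi\|_q\le C\|A\|_n^2\|\phi\|_2^2 .
\]
Thus $Y_v\ge c|\lambda_j|$ for large $j$, whereas $\Lambda^2\le C\lambda_j^2$.
\end{proof}

\section{Optimal zero modes}

\subsection{Even-dimensional spheres}

\begin{proposition}\label{ex}
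The upper bound in Theorem \ref{even} holds.
\end{proposition}

\begin{proof}
Split $\R^n=\R^{n_1}\oplus\R^{n_2}$ orthogonally into $J$-invariant subspaces. Take $n_1=n_2$ if $4\mid n$, and $n_{1,2}=\frac n2\pm1$ otherwise, so that $c_n=n^2/(4n_1n_2)$. Write $x=x_1+x_2$ and $r=|x|$. Define
\[
\zeta=i\sqrt{n_1n_2}\,r^{n'},\quad P=(n_2+\zeta)(n_1-\zeta),\quad f_1=P^{-n/2}(\zeta+n_2),\quad f_2=P^{-n/2}(\zeta-n_1),
\]
and $\varphi=(f_1x_1+f_2x_2)\cdot\psi_0$. Since $\re P=n_1n_2(1+r^{2n'})$, the spinor $\varphi$ is bounded and $O(r^{1-n})$ at infinity. So $\varphi\in X$. Differentiation gives
\[
\D\varphi=r^{-2}x\cdot(d_1x_1+d_2x_2)\cdot\psi_0,\qquad d_j=r\partial_rf_j+n_1f_1+n_2f_2 .
\]
Using $r\partial_r\zeta=n'\zeta$ and $n+n'=nn'$, we find
\[
d_1=\mu f_1,\qquad d_2=-\mu f_2,\qquad\text{where }\mu=\frac{n^2n'\zeta}{2P}.
\]
By the vacuum relation, both $x\cdot(f_1x_1-f_2x_2)\cdot\psi_0$ and $iJ(x_1-x_2)\cdot\varphi$ are equal to
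\[
\big(-f_1|x_1|^2+f_2|x_2|^2-(f_1+f_2)\,x_1\cdot x_2\big)\cdot\psi_0 .
\]
Hence $\D\varphi=i\mu r^{-2}J(x_1-x_2)\cdot\varphi$.

Next, $\varphi=v\cdot\psi_0$ for the real vector $v=\sum_j(\re f_j+\operatorname{Im}f_j\,J)x_j$, which is nonzero for $x\neq0$. By Lemma \ref{pure}, $\D\varphi=iA\cdot\varphi$ with $A$ real. Comparing lengths gives
\[
r|A|=|\mu|\le\sqrt{c_n}\,\frac{nn'}2\operatorname{sech}(n'\log r).
\]
As $\omega_{n-1}\int_\R\operatorname{sech}^nt\,dt=\omega_n$, we obtain $\|A\|_n^n\le c_n^{n/2}(n')^{n-1}(n/2)^n\omega_n$.
\end{proof}

In particular, $Y_v(\Sp^n)<\infty$ for every $n\ge3$.

\subsection{Attainment}
We use concentration compactness through an improved Sobolev inequality, as Frank--Loss \cite{FL2} did for related problems.

\begin{proposition}\label{att}
Assertion (2) of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
If $\ker\D\ne0$, take $A=0$. Otherwise let $(\varphi_j,A_j)$ be a minimizing sequence with $\|\varphi_j\|_q=1$. Then $F_j=|A_j||\varphi_j|$ is bounded in $L^{q'}$, and $\varphi_j$ is bounded in $W^{1,q'}$. Let $F_j^*$ be the maximal function of $F_j$, and put
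\[
\mu_j=\sup_{x,r}r^{-\frac{n-1}2}\int_{B_r(x)}F_j .
\]
Following Hedberg \cite{He}, split $IF_j$ at distance $r$ and sum over dyadic annuli. This gives $IF_j\le C(rF_j^*+\mu_jr^{-\frac{n-1}2})$ for every $r>0$. Optimizing in $r$,
\[
|\varphi_j|\le IF_j\le C\mu_j^{\frac2{n+1}}(F_j^*)^{\frac{n-1}{n+1}}.
\]
Take $L^q$ norms. The maximal theorem in $L^{q'}$ yields $\mu_j\ge c>0$. By H\"older's inequality, there are $x_j$ and $r_j\le\operatorname{diam}M$ with
\begin{equation}\label{nonv}
r_j^{-\frac{n-1}2}\|\varphi_j\|_{L^{n'}(B_{r_j}(x_j))}\ge c'>0 .
\end{equation}

We pass to subsequences freely. Suppose that $\inf r_j>0$. Then $\varphi_j\to\varphi$ strongly in $L^{n'}$ and weakly in $L^q$, and $A_j\rightharpoonup A$ in $L^n$. The limit solves \eqref{zm} and is nontrivial by \eqref{nonv}, so it is a minimizer.

Suppose instead that $r_j\to0$. In normal coordinates at $x_j$, apply the same argument on every ball to $r_j^{(n-1)/2}\varphi_j(r_jy)$ and $r_jA_j(r_jy)$. The limit is a nonzero solution in $X$ with $\|A\|_n^2\le Y_v(M,[g])$. This is impossible if $Y_v(M,[g])<Y_v(\Sp^n)$. If $M=\Sp^n$, it is a minimizer.
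\end{proof}

\begin{corollary}
Assertions (1) and (3) of Theorem \ref{main} hold, and so does Theorem \ref{even}.
\end{corollary}

\begin{proof}
Suppose that $Y_v=\frac n{4(n-1)}Y$. If $M$ is not conformally the round sphere, then $Y(M,[g])<Y(\Sp^n)$ by the theorem of Aubin and Schoen \cite{LP}. Hence $Y_v(M,[g])<Y_v(\Sp^n)$. In either case $Y_v$ is attained, which proves (3).

Equality in \eqref{old} never occurs on even spheres \cite{FL3}. So for even $n$,
\[
Y_v(\Sp^n)>\tfrac{n^2}4\omega_n^{2/n}=\Lambda(\Sp^n)^2 .
\]
Together with Propositions \ref{low}, \ref{seven} and \ref{ex}, this gives the remaining claims.
\end{proof}

\section{Comparison with the sphere}

The following statement completes the proof of Theorem \ref{main}.

\begin{theorem}\label{aubin}
For every $\ep>0$ there is a smooth zero mode on $M$ with $\|A\|_n^2<Y_v(\Sp^n)+\ep$.
\end{theorem}

We may assume that $\ker\D=0$. Fix normal coordinates at a point of $M$. For $A\in C_c^\infty(B_R,\R^n)$ and small $\delta>0$, let $A^\delta$ be the field on $M$ with frame components $\delta^{-1}A(x/\delta)$. Then $\|A^\delta\|_n=(1+O(\delta))\|A\|_n$. Define $K_A^\delta$ on $X$ by
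\[
K_A^\delta\phi(x)=\int\delta^{n-1}G(\delta x,\delta y)\,iA(y)\cdot\phi(y)\sqrt{\det g(\delta y)}\,dy\qquad(x\in B_R),
\]
and by $K_A^\delta\phi=K_A\phi$ outside $B_R$. By \eqref{green},
\begin{equation}\label{close}
\|K_A^\delta-K_A\|\le C_R\,\delta\|A\|_n .
\end{equation}
On $B_R$, the equation $\phi=zK^\delta_A\phi$ is the rescaled form of $\varphi=zG(iA^\delta\cdot\varphi)$, and the values on $B_R$ determine the solution of either equation. Hence, for $z\in\C$,
\begin{equation}\label{equiv}
\ker(1-zK_A^\delta)\ne0\iff\ker(\D-ziA^\delta\cdot)\ne0 .
\end{equation}

\subsection{Case $n$ odd}
On $\Sp^n$ the constant $Y_v$ is attained by $\frac n2\xi$, where $\xi$ is a Hopf field. A corresponding spinor is a Killing spinor $\varphi_0$ with $i\xi\cdot\varphi_0=\varphi_0$ \cite{FL3,WZ}. We recall from \cite[Section 4]{WZ} why there is no other.

If $\D\varphi=\frac n2i\xi\cdot\varphi$, then $\|\D\varphi\|_2=\frac n2\|\varphi\|_2$. So $\varphi=\varphi_++\varphi_-$ with $\nabla_v\varphi_\pm=\mp\frac12v\cdot\varphi_\pm$. The equation and $(i\xi\cdot)^2=1$ give $i\xi\cdot\varphi_\pm=\pm\varphi_\pm$. Differentiating, we get $\nabla_v\xi\cdot\varphi_\pm=iv\cdot\varphi_\pm$ for $v\perp\xi$. By uniqueness of the vacuum, both $\varphi_\pm$ are pointwise multiples of $\varphi_0$. Thus $\varphi_-=0$, and the Killing spinor $\varphi_+$ is a constant multiple of $\varphi_0$.

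Let $(\phi_0,A_0)$ be the image of this zero mode on $\R^n$. Then $\ker(1-K_{A_0})=\C\phi_0$ and $(\phi_0,iA_0\cdot\phi_0)>0$. By \eqref{adj}, $\phi_0$ is not in the range of $1-K_{A_0}$. So $1$ is an algebraically simple eigenvalue of $K_{A_0}$.

Fix a small disc centred at $1$. Choose $A\in C_c^\infty$ close to $A_0$ in $L^n$, and then $\delta$ small. By \eqref{close}, $K_A^\delta$ has exactly one eigenvalue $\mu$ in this disc. The operator $\D-ziA^\delta\cdot$ has index zero, and its adjoint is $\D-\bar ziA^\delta\cdot$. By \eqref{equiv}, $\bar\mu$ is an eigenvalue as well, so $\mu$ is real. The real field $\mu^{-1}A^\delta$ has a zero mode, and its norm is as close to $\|A_0\|_n$ as we wish. \qed

\subsection{Case $n$ even}
Let $A_0$ be a minimizer on $\R^n$, given by Proposition \ref{att}. The operators $K_A$ and $K_A^\delta$ preserve $X^\pm=L^q(\R^n,\Sigma^\pm)$. Put $N^\pm=X^\pm\cap\ker(1-K_{A_0})$. The isomorphism \eqref{adj} reverses chirality, so the Fredholm alternative gives $\dim N^+=\dim N^-=:k\ge1$. Minimality has the following consequence:
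\begin{equation}\label{ucp}
\text{every nonzero element of $N^\pm$ is nonzero a.e.\ on }\{A_0\ne0\}.
\end{equation}
Otherwise we could lower $\|A_0\|_n$ by setting $A_0=0$ where that element vanishes.

We begin with a Lyapunov--Schmidt reduction on $X^+$. Take bases $\varphi_\beta$ of $N^+$ and $\chi_\alpha$ of $N^-$, and put $\psi_\alpha=iA_0\cdot\chi_\alpha$. Choose bounded functionals $\ell_\alpha$ and elements $\eta_\beta\in X^+$ with $\ell_\alpha(\varphi_\beta)=(\eta_\beta,\psi_\alpha)=\delta_{\alpha\beta}$. The operator
\[
L=1-K_{A_0}+\sum_\alpha\ell_\alpha(\cdot)\,\eta_\alpha
\]
satisfies $L\varphi_\beta=\eta_\beta$ and $(L\phi,\psi_\alpha)=\ell_\alpha(\phi)$. It is therefore injective, and it has an inverse $Q$ with $Q-1$ compact.

For an operator $E$ on $X^+$ with $\|E\|\le\frac12\|Q\|^{-1}$, define the $k\times k$ matrix
\[
\M(E)_{\alpha\beta}=\big(E(1-QE)^{-1}\varphi_\beta,\psi_\alpha\big).
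\]
It is Lipschitz continuous in $E$. For $c\in\C^k$, the spinor $\phi=(1-QE)^{-1}\sum c_\beta\varphi_\beta$ satisfies
\[
(L-E)\phi=\sum c_\beta\eta_\beta,\qquad\ell_\alpha(\phi)=c_\alpha+(\M(E)c)_\alpha .
\]
Hence
\begin{equation}\label{LS}
\det\M(E)=0\ \Longrightarrow\ \ker(1-K_{A_0}-E)\ne0 .
\end{equation}

Next, for a real field $a$ supported in $B_1$ with $\|a\|_n$ small, define $S(a)=\sum_{j\ge1}S_j(a)$ by
\[
S_j(a)=\int ia(x_1)\,G_0(x_1-x_2)\,ia(x_2)\cdots G_0(x_{j-1}-x_j)\,ia(x_j)\,dx_1\cdots dx_j .
\]
This is an odd element of the complex Clifford algebra, which we identify with $\operatorname{End}\Sigma$. Since $S_j(a)u=\int ia\cdot K_a^{j-1}(1_{B_1}u)$, the series converges and $|S(a)|\le C\|a\|_n$. A change of variables gives
\begin{equation}\label{sym}
S\big(r^{-1}a(\cdot/r)\big)=r^{n-1}S(a),\qquad S\big(\gamma a(\gamma^{-1}\cdot)\big)=\gamma S(a)
\end{equation}
for $0<r\le1$ and $\gamma\in\mathrm O(n)$. Here $\gamma$ acts on the Clifford algebra as an automorphism. In particular, $\gamma=-1$ changes the sign of $S$.

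\begin{lemma}\label{span}
For every small $\ep>0$, the maps $S(a)|_{\Sigma^+}$ with $\|a\|_n\le\ep$ span $\operatorname{Hom}_\C(\Sigma^+,\Sigma^-)$ over $\R$.
\end{lemma}

\begin{proof}
Let $U$ be the real span of these $S(a)$. It is finite-dimensional, so it contains the Taylor coefficients $S_j(a)$ of $t\mapsto S(ta)$ and their polarizations.

Fix $j\le n/2$. Choose affinely independent points $x_1,\dots,x_j$ in $B_1\cap\operatorname{span}(e_1,\dots,e_{j-1})$, and put $v_l=e_{j-1+l}$. Polarize $S_j$ at bump fields converging to $v_l\delta_{x_l}$, $1\le l\le j$. It follows that $U$ contains
\[
i^j\sum_{\pi\in\mathfrak S_j}v_{\pi(1)}G_0(x_{\pi(1)}-x_{\pi(2)})\,v_{\pi(2)}\cdots G_0(x_{\pi(j-1)}-x_{\pi(j)})\,v_{\pi(j)} .
\]
Up to a sign independent of $\pi$, the part of degree $2j-1$ of each summand is a positive multiple of
\[
\big(v_{\pi(1)}\wedge\dots\wedge v_{\pi(j)}\big)\wedge\big((x_{\pi(1)}-x_{\pi(2)})\wedge\dots\wedge(x_{\pi(j-1)}-x_{\pi(j)})\big).
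\]
Both factors are alternating in $\pi$, so the summands do not cancel. The coefficient of $e_1\cdots e_{2j-1}$ is thus a nonzero real multiple of $i^j$.

By \eqref{sym}, $U$ is $\mathrm O(n)$-invariant. The group of coordinate reflections acts on the Clifford monomials by distinct real characters. So $U$ contains each monomial component of each of its elements. After permuting coordinates, $U$ contains all $i^je_{l_1}\cdots e_{l_{2j-1}}$ with $l_1<\dots<l_{2j-1}$. These form a real basis of the odd Hermitian endomorphisms of $\Sigma$. Every linear map $\Sigma^+\to\Sigma^-$ is the restriction of such an endomorphism.
\end{proof}

Call $y$ a \emph{good point} if it is an $L^q$-Lebesgue point of all $\varphi_\beta$ and $\chi_\alpha$. Almost every point is good.

\begin{lemma}\label{asym}
Let $y_1,\dots,y_N$ be distinct good points, let $a_l$ be supported in $B_1$, and put $a^\rho=\sum_l\rho^{-1}a_l((\cdot-y_l)/\rho)$. There is $\ep_0>0$, depending only on $n$, $N$ and $\|Q\|$, such that, uniformly for $\|a_l\|_n\le\ep_0$,
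\[
\lim_{\rho\to0}\rho^{1-n}\M(K_{a^\rho})_{\alpha\beta}=\sum_l\langle S(a_l)\varphi_\beta(y_l),\chi_\alpha(y_l)\rangle .
\]
\end{lemma}

\begin{proof}
Write $K=K_{a^\rho}$. Choose $\ep_0$ so small that $\|K\|\le\frac14\|Q\|^{-1}$ and all the Neumann series below converge geometrically. Let $\pi_l$ be multiplication by $1_{B_\rho(y_l)}$, and let $\pi=\sum\pi_l$. Since $K=K\pi$ and $G_0*\psi_\alpha=\chi_\alpha$,
\[
\M(K)_{\alpha\beta}=\big(ia^\rho\cdot(1-\pi QK)^{-1}\pi\varphi_\beta,\ \pi\chi_\alpha\big).
\]
As $\pi\to0$ strongly and $Q-1$ is compact, $\|\pi(Q-1)\|\to0$. For $l\ne l'$, the kernel $G_0$ is bounded between the two balls, so $\|\pi_lK\pi_{l'}\|=O(\rho^{n-1})$. Thus $\pi QK=\sum_l\pi_lK\pi_l+o(1)$ in operator norm.

Also, $\|\pi_l\varphi_\beta\|_q=O(\rho^{\frac{n-1}2})$ and $\|\pi_l(\varphi_\beta-\varphi_\beta(y_l))\|_q=o(\rho^{\frac{n-1}2})$, and likewise for $\chi_\alpha$. With an error $o(\rho^{n-1})$, we may therefore replace $\pi QK$ by $\sum\pi_lK\pi_l$ and freeze the spinors at the points $y_l$. By \eqref{sym}, what remains is $\rho^{n-1}$ times the stated sum.
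\end{proof}

\begin{proof}[Proof of Theorem \ref{aubin} for even $n$]
\emph{Step 1: an invertible matrix.} We choose good points $x_1,\dots,x_k$ and spinors $u_s^\pm\in\Sigma^\pm$ such that, for each sign, the functionals $\phi\mapsto\langle\phi(x_s),u_s^\pm\rangle$ are linearly independent on $N^\pm$. Suppose that $s-1<k$ of them have been chosen. Take nonzero $\phi^\pm\in N^\pm$ annihilated by them. By \eqref{ucp} there is a good point $x_s$ at which neither vanishes. Put $u_s^\pm=\phi^\pm(x_s)$.

With $T_s=\langle\cdot,u_s^+\rangle u_s^-$, the matrix
\[
B_{\alpha\beta}=\sum_s\langle T_s\varphi_\beta(x_s),\chi_\alpha(x_s)\rangle
\]
is a product of two invertible matrices.

\emph{Step 2: a disc of potentials.} Let $d=2^{n-1}$, and fix $\ep\le\ep_0$, where $\ep_0$ corresponds to $N=kd$. By Lemma \ref{span}, there are $b_1,\dots,b_d$ with $\|b_l\|_n\le\ep$ such that the maps $S(b_l)|_{\Sigma^+}$ form a real basis. For $w\in\C$, write
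\[
wT_s=\sum_lt_{sl}(w)\,S(b_l)|_{\Sigma^+},
\]
with $t_{sl}$ real-linear in $w$. After multiplying all $T_s$, and hence $B$, by a small positive number, we have $|t_{sl}(w)|\le1$ for $|w|\le1$.

Let $\tau\in(0,1)$. For $b=b_l$, define a path $b^t$, $-1\le t\le1$, by
\[
b^t(x)=\begin{cases}r^{-1}b(x/r)\ \text{ with }r^{n-1}=t,&\tau\le t\le1,\\ (t/\tau)\,b^\tau(x),&0\le t\le\tau,\\ -b^{-t}(-x),&-1\le t\le0.\end{cases}
\]
The path is continuous in $L^n$, and $\|b^t\|_n\le\ep$. By \eqref{sym}, $S(b^t)=tS(b)+O(\tau)$.

Since $x_s$ is a Lebesgue point, we can choose $kd$ distinct good points $y_{sl}$ at which all $\varphi_\beta,\chi_\alpha$ are within $\tau$ of their values at $x_s$. Let $a_w$ be the field $a^\rho$ of Lemma \ref{asym}, with $b_l^{t_{sl}(w)}$ placed at $y_{sl}$. Uniformly for $|w|\le1$,
\[
\lim_{\rho\to0}\rho^{1-n}\M(K_{a_w})=wB+O(\tau).
\]
Fix $\tau$, and then $\rho$, so small that $\rho^{1-n}\M(K_{a_w})$ is within $\frac12\|B^{-1}\|^{-1}$ of $wB$. Then $\det\M(K_{a_w})$ has winding number $k$ on $|w|=1$. The map $w\mapsto a_w$ is continuous in $L^n$, and $\|a_w\|_n\le kd\ep$.

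\emph{Step 3: passage to $M$.} Mollify and cut off the compact family $A_0+a_w$. This gives an $L^n$-continuous family $A_w\in C_c^\infty(B_R)$, uniformly as close to it as we wish. By \eqref{close}, for small $\delta$ the operators $E_w=K^\delta_{A_w}-K_{A_0}$ are uniformly close to $K_{a_w}$. So $\det\M(E_w)$ is continuous on the closed disc and still has winding number $k\neq0$ on its boundary. It therefore vanishes at some $w$.

By \eqref{LS} and \eqref{equiv}, the smooth real field $A_w^\delta$ has a zero mode. Its norm can be made less than $\|A_0\|_n+(kd+1)\ep$. Since $k$ and $d$ do not depend on $\ep$, the proof is complete.
\end{proof}

\section{The critical integrability}

\subsection{Proof of Theorem \ref{reg}(1)}
Put $u=|\varphi|$, $V=|A|$ and $F=Vu\in L^1$. Then $u\le IF+C_0$ for a constant $C_0$. For integers $k\ge0$, define
\[
a_k=2^k|\{u>2^k\}|^{1/n'},\qquad b_k=\sum_{j=0}^k2^{j-k}a_j,
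\]
\[
m_k=\int_{\{u>2^k\}}F,\qquad v_k=\|V\|_{L^n(\{2^k<u\le2^{k+1}\})}.
\]
Then $\sum v_k^n<\infty$, and H\"older's inequality gives $m_k-m_{k+1}\le2v_ka_k$.

Split $F$ according to whether $u>2^k$ or $u\le2^k$. Apply the weak type $(1,n')$ bound for $I$ to the first part, and the $L^{q'}\to L^q$ bound to the second. As $q=2n'$, for $2^k\ge2C_0$ we get
\[
a_k\le Cm_k+C2^{-k}\|F1_{\{u\le2^k\}}\|_{q'}^2 .
\]
For every $s>0$,
\[
\|F1_{\{u\le2^k\}}\|_{q'}\le\|V1_{\{u>s\}}\|_n\|u1_{\{u\le2^k\}}\|_q+s\|V\|_{q'} .
\]
Moreover,
\[
\|u1_{\{u\le2^k\}}\|_q^2\le C\Big(1+\sum_{j\le k}(2^ja_j)^{n'}\Big)^{1/n'}\le C(1+2^kb_k).
\]
Fixing $s$ large, we find $C_1,C_2>0$ with $a_k\le C_1m_k+\frac14b_k+C_22^{-k}$ for all $k$. Recall that $b_k=a_k+\frac12b_{k-1}$. So with $c_k=b_k+4C_22^{-k}>0$ and $L=\frac{16}3C_1$,
\begin{equation}\label{rec}
c_k\le\tfrac23c_{k-1}+\tfrac L4m_k,\qquad m_{k+1}\ge m_k-2v_kc_k .
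\end{equation}

Choose $k_0\geq1$ with $2Lv_k\le\frac19$ for $k\ge k_0$. Suppose that $c_k\le Lm_k$ for some $k\ge k_0$. Then \eqref{rec} gives
\[
m_{k+1}\ge(1-2Lv_k)m_k\ge\tfrac89m_k,\qquad c_{k+1}\le\big(\tfrac23\cdot\tfrac98+\tfrac14\big)Lm_{k+1}=Lm_{k+1}.
\]
So the inequality persists, and $m_k\ge c\exp(-4L\sum_{j<k}v_j)$ for all large $k$, with $c>0$. On the other hand, H\"older's inequality and \eqref{orl} give $m_k\le Ce^{-\theta(k\log2)/n'}$. Thus
\[
\theta(k\log2)\le C+C\sum_{j<k}v_j .
\]
By Hardy's inequality, $\sum_k(\theta(k\log2)/k)^n<\infty$. Since $\theta$ is monotone, this contradicts the hypothesis.

Hence $c_k>Lm_k$ for all $k\ge k_0$, and \eqref{rec} yields $c_k\le\frac89c_{k-1}$. So $a_k\le C(8/9)^k$, which implies $u\in L^p$ for some $p>n'$. \qed

\subsection{Proof of Theorem \ref{reg}(2)}
For large $T$, put
\[
\ell(s)=1_{\{s\ge T\}}\frac{1+\theta(4ns)}s .
\]
By hypothesis, $\|\ell\|_{L^n(\R)}\to0$ as $T\to\infty$. Let $h'$ be the convolution of $\ell$ with a fixed nonnegative mollifier supported in $[0,1]$, and let $h=0$ on $(-\infty,T]$. Then $h'$ and $h''$ are arbitrarily small in $L^n\cap L^\infty$. Both $h(t)$ and $\theta(t)$ are $o(t)$. Since $h(t)\ge\int_T^{t-1}\ell$, for large $t$ we also have
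\begin{equation}\label{h}
h(t)\ge\theta(nt)+\log t-C_T .
\end{equation}

\emph{Step 1: a slowly decaying solution on $\R^n$.} Evaluate $h$ and its derivatives at $\log|x|$, and put
\[
W=e^{-2h}\Big(e_n-\frac{2h'}{n-1}\Big(e_n-\frac{x_nx}{|x|^2}\Big)\Big),\qquad v=\frac{W+|W|e_n}{\sqrt{2(|W|+W_n)}} .
\]
Direct computation gives $\dv W=0$ and $W=2v_nv-|v|^2e_n=-|v|^2\sigma_ve_n$. Also,
\[
v=e^{-h}(e_n+O(|h'|)),\qquad|\nabla v|\le Ce^{-h}\frac{|h'|+|h''|}{|x|}.
\]
The field $v$ is $\mathrm O(n-1)$-equivariant. So off the $x_n$-axis, $v^\flat$ is pulled back from a half-plane. Hence $dv^\flat\wedge v^\flat=0$, and $dv^\flat=\beta^\flat\wedge v^\flat$ for a vector field $\beta\perp v$.

For $\phi=v\cdot\psi_0$ it follows that
\[
\D\phi=(dv^\flat-\dv v)\cdot\psi_0=b\cdot\phi,\qquad b=\beta+\frac{\dv v}{|v|^2}\,v .
\]
Furthermore,
\[
0=\dv W=2v_n\dv v+2\,dv^\flat(v,e_n)=2(v_n\dv v-|v|^2\beta_n)=2\langle b,W\rangle .
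\]
Thus $\sigma_vb\perp e_n$. By Lemma \ref{pure}, $\phi$ solves \eqref{zm} with a real potential of length $|b|\le C(|h'|+|h''|)/|x|$.

\emph{Step 2: inversion.} The Kelvin transform $\Phi(x)=|x|^{-n}x\cdot\phi(x/|x|^2)$ satisfies
\[
\D\Phi=-|x|^{-n-2}x\cdot(\D\phi)(x/|x|^2).
\]
It therefore solves \eqref{zm} on $\R^n\setminus\{0\}$, with a real field $A$ supported in $\{|x|\le e^{-T}\}$. With $t=-\log|x|$,
\[
|\Phi|\asymp|x|^{1-n}e^{-h(t)},\qquad|\nabla\Phi|\le C|x|^{-n},\qquad|A|\le C\frac{|h'(t)|+|h''(t)|}{|x|}.
\]
In particular, $\|A\|_n\to0$ as $T\to\infty$.

Put $\Theta(s)=s^{n'}e^{\theta(\log_+s)}$. By \eqref{h}, for small $r$,
\[
\int_{B_r}\Theta(2|\Phi|)\le C\int_{-\log r}^\infty e^{\theta(nt)-n'h(t)}\,dt\le C'\int_1^\infty t^{-n'}\,dt<\infty .
\]
Since $h(t)=o(t)$, the spinor $\Phi$ is not in $L^p$ near $0$ for any $p>n'$.

\emph{Step 3: passage to $M$.} Regard $\Phi$ and $A$ as defined in a normal coordinate ball of $M$. Let $\eta$ be a cut-off function in this ball that equals $1$ near the support of $A$ and near the centre. Then
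\[
f=(\D-iA\cdot)(\eta\Phi)=O(|x|^{2-n}),
\]
so $f\in L^{n'}$. The centre is removable, so this identity holds on all of $M$.

As $\ker\D=0$ and $\|A\|_n$ is small, a Neumann series solves $\psi=G(iA\cdot\psi-f)$ in $L^{n/(n-2)}$. Then $\varphi=\eta\Phi+\psi$ solves \eqref{zm}. It lies in no $L^p$ with $p>n'$, and in particular it is nonzero. Finally,
\[
\Theta(|\varphi|)\le\Theta(2|\eta\Phi|)+\Theta(2|\psi|),\qquad\Theta(s)\le C(1+s^{n/(n-2)}).
\]
Hence \eqref{orl} holds. \qed

\section{Remaining questions}

The value of $Y_v(\Sp^n)$ for even $n$ is not settled here. For $n=4$, the zero mode of Proposition \ref{ex} has
\[
|A|=\frac{16}3\,\frac{|x|^{1/3}}{1+|x|^{8/3}},\qquad\int|A|^4=\frac{8192\pi^2}{81},
\]
and we do not know whether it is optimal. Theorem \ref{main} also leaves open whether $Y_v(M,[g])$ is attained when it equals $Y_v(\Sp^n)$ and $M$ is not conformally round.

\appendix
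\section{The bootstrap}

The next lemma is due to Frank--Loss \cite{FL1} on $\R^n$; see also \cite[Appendix A]{WZ}. We include a proof that allows harmonic spinors.

\begin{lemma}\label{boot}
A regular zero mode lies in $L^r$ for all $r<\infty$, and in $W^{1,s}$ for all $1<s<n$.
\end{lemma}

\begin{proof}
Let $\varphi\in L^p$ with $p>n'$, and let $p<r<\infty$ with $\frac1r\ge\frac1p-\frac1n$. Write $A=A_1+A_2$, where $A_1$ is bounded and $\|A_2\|_n$ is so small that $K=G(iA_2\cdot)$ has norm at most $\frac12$ on both $L^p$ and $L^r$. Then
\[
(1-K)\varphi=G(iA_1\cdot\varphi)+\Pi\varphi\in L^r .
\]
The Neumann series gives $\varphi\in L^r$. Finitely many such steps reach any finite exponent. Finally, $\D\varphi\in L^s$ for all $s<n$, and elliptic regularity applies.
\end{proof}

\end{document}
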